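\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{Rq}[theo]{Remark}
\theoremstyle{plain}
\newtheorem*{hypo*}{Assumption}

\newcommand{\un}{\mathbf{1}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hC}{\widehat{\mathcal{C}}}
\newcommand{\qs}{\nu_{\mathrm{qs}}}
\newcommand{\eps}{\varepsilon}

\title[A Fleming-Viot particle system with recombination]{A Fleming-Viot particle system with recombination: dimension-free approximation of conditioned processes and quasi-stationary distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

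\begin{document}

\begin{abstract}
For a Markov chain with many coordinates, each of which can cause its death, the Fleming-Viot particle system generally needs exponentially many particles. We introduce a variant in which a killed particle copies another one only on a random space-time cluster. It converges to the exact conditioned process, whatever the interaction between the coordinates. When this interaction is weak, we prove that the error on local observables is $O(N^{-1/2})$ and the bias is $O(N^{-1})$, uniformly in time and in the dimension, at a cost linear in the dimension. The killing need not be weak. The same accuracy is reached for the quasi-stationary distribution, for the logarithm of the survival probability per site and per step, and for nonlinear filters. We treat two examples: independent sites and a spin system in continuous time.
\end{abstract}

\maketitle

{\footnotesize \textbf{AMS Mathematical Subject Classification:} 60K35, 65C35, 60G35, 60J10.}

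\tableofcontents

\section{Introduction}

The Fleming-Viot particle system \cite{BHM00,DM00,FM07} approximates a Markov process conditioned on survival. One runs $N$ copies of the process, and a copy that dies is replaced by a duplicate of another one. Cloez and Thai \cite{CT16} proved error bounds that are uniform in time when an ergodic coefficient of the chain exceeds the oscillation of its death rate. Uniform bounds are now available in many other settings \cite{DG01,R06,CC22,JR24,CCJS26}.

These bounds are of little use for a large system, such as a spin system whose death rate is a sum over the sites. Yet this is where simulation is most needed, as in diffusion Monte Carlo, cloning algorithms \cite{GKP06} and filtering. The defect lies in the algorithm: a death at one site erases the state of the particle at every site, and $N$ has to grow exponentially with the number of sites \cite{BBL08,N10}. Resampling separately in fixed blocks avoids this, but creates a bias that does not vanish with $N$ \cite{RvH15}.

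We construct a particle system that has neither defect. Theorem \ref{th:cons} states that its large population limit is exactly the conditioned process. Our main result, Theorem \ref{th:main}, states that for weakly interacting sites this limit is reached at the optimal rate, uniformly in time and in the number of sites. Corollaries \ref{co:unif} and \ref{co:qsd} give the consequences for the conditioned process and for its quasi-stationary distribution (QSD).

\medskip

The model is as follows. Let $V$ be a finite set of sites and $(S,\psi)$ a standard Borel probability space of spins, for instance a finite set with the uniform law. Each site $v$ has a neighbourhood $\cN_v\ni v$ of at most $\Delta$ sites, and belongs to at most $\Delta$ neighbourhoods. Time is discrete and the state space is $F^*=S^V$. At step $t\geq1$, the chain moves from $x$ to $y$ with density
$$
\prod_{v\in V}p_{t,v}(x,y_v)
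$$
with respect to $\psi^{\otimes V}$, where the probability density $p_{t,v}(x,\cdot)$ depends on $x$ only through its spins in $\cN_v$. It then survives with probability $\prod_v g_{t,v}(y_v)$. We write $\tau$ for the time of death, and $\mu T_t$ for the law at time $t$ given $\tau>t$, when the initial law is $\mu$. If $p$ and $g$ do not depend on time, a QSD is a probability measure $\qs$ with $\qs T_1=\qs$. If $g_{t,v}$ is proportional to the likelihood of an observation made at site $v$, then $\mu T_t$ is the nonlinear filter.

\begin{hypo*}
There are $\alpha\in(0,1)$, $\eps\in[0,1]$ and transition densities $q_{t,v}$ on $S$ such that
\begin{enumerate}
\item[$(A)$] $\alpha\leq q_{t,v}\leq\alpha^{-1}$, \ $\alpha\leq g_{t,v}\leq1$ \ and \ $p_{t,v}(x,\cdot)\geq(1-\eps)\,q_{t,v}(x_v,\cdot)$;
\item[$(B)$] $p_{t,v}(x,\cdot)\leq(1+\eps)\,q_{t,v}(x_v,\cdot)$.
\end{enumerate}
\end{hypo*}

Condition $(A)$ alone puts no restriction on $p$, since one may take $\eps=1$ and $q\equiv1$. Under both conditions, $\eps$ measures the interaction between different sites.

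Our particles keep their past. A \emph{cell} is a pair $z=(v,s)$ made of a site and a time. A \emph{history} at time $t$ assigns a spin $\omega_s(v)$ to each cell with $0\leq s\leq t$. For $z=(v,s)$ with $s\geq1$, the \emph{parents} of $z$ are the cells of $\cN_v\times\{s-1\}$, and we set
$$
p_z(\omega)=p_{s,v}(\omega_{s-1},\omega_s(v)),\qquad q_z(\omega)=q_{s,v}(\omega_{s-1}(v),\omega_s(v)).
$$
Given two histories $\omega,\omega'$ at time $t$, we label the cells $z=(v,s)$ with $1\leq s\leq t$ independently.
\begin{itemize}
\item With probability $1-(1-\eps)^2\dfrac{q_z(\omega)q_z(\omega')}{p_z(\omega)p_z(\omega')}$, read as $1$ if $\eps=1$, the cell is \emph{wide}. It is then linked to all its parents.
\item If it is not wide, then with probability $1-\dfrac{\alpha^2}{q_z(\omega)q_z(\omega')}$ it is \emph{narrow}. It is then linked to $(v,s-1)$.
\item Otherwise it is \emph{free}, and creates no link.
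\end{itemize}
The \emph{cluster} of $(\omega,\omega')$ at $v$ is the connected component of $(v,t)$ for these links.

The \emph{Fleming-Viot system with recombination} consists of $N$ histories $\omega^1,\dots,\omega^N$. Step $t$ begins with a \emph{mutation stage}, in which each particle independently appends a new configuration drawn from the transition density. Then comes one \emph{selection stage} for each site $v$, in a fixed order. In this stage the particles are updated simultaneously and independently, using the population as it was before the stage:
\begin{enumerate}
\item particle $i$ is left unchanged with probability $g_{t,v}(\omega^i_t(v))$;
\item otherwise it chooses a donor $j\in\{1,\dots,N\}$ with probability proportional to $g_{t,v}(\omega^j_t(v))$, draws the cluster of $(\omega^i,\omega^j)$ at $v$ with fresh labels, and copies the spins of $\omega^j$ on this cluster.
\end{enumerate}
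If $\eps=1$ and the neighbourhoods connect $V$, the whole donor is copied, as in the classical system.

We denote by $\xi^i_t\in F^*$ the present configuration of particle $i$ at the end of step $t$, and set $m_t(\varphi)=N^{-1}\sum_i\varphi(\xi^i_t)$. Our goal is to control the two limits
$$
m_t\ \underset{N\to\infty}{\longrightarrow}\ \mu T_t\ \underset{t\to\infty}{\longrightarrow}\ \qs
$$
with constants that do not depend on $V$. Throughout, $\|\cdot\|_r$ is the $L^r$ norm of a random variable.

\subsection*{Consistency}
Copying only a part of the donor could destroy the correlations between sites. The labels are chosen so that it does not.

\begin{theo}[Exactness of the large population limit]
\label{th:cons}
Assume $(A)$, and let the particles start independently with a product law $\mu$. For every $t$ there is $C=C(t,|V|,\alpha)$ such that, for all $N$ and all measurable $\varphi:F^*\to[0,1]$,
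$$
\|m_t(\varphi)-\mu T_t\varphi\|_2\leq C/\sqrt N.
$$
\end{theo}

The proof rests on the invariance of two independent Markov fields under the exchange of a cluster. This idea comes from replica Monte Carlo \cite{SW86,H01} and disagreement percolation \cite{vdB93}, and our labels form a representation of Edwards-Sokal type \cite{ES88}. Nonlinear recombination dynamics with a prescribed equilibrium are studied in \cite{CS18}. Here the exchange serves a different purpose: it carries out the selection.

\subsection*{Propagation of chaos}
Our main result makes the previous estimate uniform.

\begin{theo}[Propagation of chaos, uniformly in time and dimension]
\label{th:main}
For all $\alpha$ and $\Delta$, there are $\eps_0,C>0$, depending only on $\alpha$ and $\Delta$, with the following property. Assume $(A)$ and $(B)$ with $\eps\leq\eps_0$, and let the particles start independently with a product law $\mu$. Then, for all $t\geq0$, $k\leq N$ and $I\subset V$,
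$$
d_{\mathrm{TV}}\Big(\mathrm{Law}\big(\xi^1_t|_I,\dots,\xi^k_t|_I\big),\ (\mu T_t|_I)^{\otimes k}\Big)\leq\frac{C\,k^2|I|^2}{N}.
$$
The expected number of one-site draws, evaluations and copies in a step is at most $CN|V|$.
\end{theo}

The order $1/N$ cannot be improved; see Section \ref{sect:indep}. Since $\alpha$ is arbitrary, each site may mix slowly and be killed strongly. So no analogue of the criterion of \cite{CT16} is required, even for a single site.

The closest results are those of Rebeschini and van Handel on the block particle filter. In \cite{RvH15}, for nearly independent transitions, they bound its error on a subset $I$ of a block $J$ by
$$
C|I|\Big(e^{-c\,\mathrm{dist}(I,\partial J)}+e^{Cb}/\sqrt N\Big),
$$
where $b$ is the size of the largest block. In \cite{RvH14} they extend this, with a possibly smaller power of $N$, to conditions of the form $(A)$ and $(B)$. On $\mathbb Z^d$, optimizing the blocks in this bound gives $\exp(-c(\log N)^{1/d})$ at the centres of the blocks and $(\log N)^{-1/d}$ on average over the sites. It gives no convergence at the boundaries of the blocks. We obtain $N^{-1/2}$ at every site, on every graph of bounded degree.

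There is a price. Our system stores histories and evaluates the local densities, and our threshold $\eps_0$ depends on the lower bound on $g$. Other approaches to high dimension use Markov chain Monte Carlo moves \cite{BCJ14,FT23}, which are also efficient for weakly coupled Gibbs measures. We are not aware of an earlier system, driven only by mutation and by copying between particles, that is both consistent and free of the dimension.

The proof explores the ancestry of a few spins backwards in time, as in \cite{GM97,FM07,AFG11}. When the killing is strong this exploration is supercritical. We show that its growth comes only from branches that ask for the present spin of one site, and we control these by the stability of the one-site conditioned chain \cite{DG01}.

\subsection*{Two main consequences}
The first one concerns the conditioned process and the survival probability. Let $\bar g_{s,v}$ be the average of $g_{s,v}(\omega^i_s(v))$ over the particles just before the selection stage of $v$ in step $s$, and set
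$$
\Lambda_t=\sum_{s=1}^t\sum_{v\in V}\log\bar g_{s,v}.
$$

\begin{coro}[Uniform bounds]
\label{co:unif}
In the setting of Theorem \ref{th:main}, there is $C=C(\alpha,\Delta)$ such that, for every $t\geq1$ and every measurable $\varphi:F^*\to[0,1]$ depending only on the sites of $I$,
$$
\|m_t(\varphi)-\mu T_t\varphi\|_2\leq\frac{C|I|}{\sqrt N},\qquad|\E\,m_t(\varphi)-\mu T_t\varphi|\leq\frac{C|I|^2}{N},
$$
and
$$
\frac{\|\Lambda_t-\log\p_\mu(\tau>t)\|_2}{t|V|}\leq\frac C{\sqrt N},\qquad\frac{|\E\Lambda_t-\log\p_\mu(\tau>t)|}{t|V|}\leq\frac CN.
$$
\end{coro}

In filtering, these bounds hold for every sequence of observations for which $(A)$ is satisfied. The second consequence allows any initial population.

\begin{coro}[Approximation of the QSD]
\label{co:qsd}
Assume $(A)$ and $(B)$ with $\eps\leq\eps_0$, and suppose that $p$ and $g$ do not depend on time. Then there is a unique QSD $\qs$. There are $C,\rho>0$, depending only on $\alpha$ and $\Delta$, such that for every initial population, every law $\mu$ and every $\varphi$ as above,
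$$
\|m_t(\varphi)-\qs(\varphi)\|_2\leq C|I|\Big(\frac1{\sqrt N}+e^{-\rho t}\Big),\qquad|\mu T_t\varphi-\qs(\varphi)|\leq C|I|e^{-\rho t}.
$$
\end{coro}

The second inequality is a form of the local filter stability of \cite{RvH14,RvH15}. The first one says that the number of particles and the number of steps needed for a given local accuracy do not depend on the size of the system.

\begin{Rq}[Some restriction on the interaction is necessary]
Corollary \ref{co:unif} gives a fully polynomial randomized approximation scheme for $\p_\mu(\tau>t)$. Take as sites the vertices and the edges of a $3$-regular graph, with spins in $\{0,1\}$. At step $1$, all spins are uniform and there is no killing. At step $2$, an edge takes the value $1$ with probability $1-\alpha$ if its endpoints differed at step $1$, and with probability $\alpha$ otherwise. Only the edges kill, with $g(1)=1$ and $g(0)=\alpha$. Then $\p(\tau>2)$ is a known multiple of the partition function of an antiferromagnetic Ising model, whose temperature tends to $0$ with $\alpha$. At low temperature this partition function has no such scheme unless $\mathrm{RP}=\mathrm{NP}$ \cite{SS14}. We make no claim that our threshold $\eps_0$ is sharp.
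\end{Rq}

Section \ref{sect:proof} contains the proofs. Section \ref{sect:indep} treats independent sites, where the two particle systems can be compared by hand. Section \ref{sect:cont} returns to continuous time, with an example that includes the ground state of the Ising model in a transverse field.

\section{Proof of the main theorems}
\label{sect:proof}

For use in Section \ref{sect:cont}, we allow $p_{s,v}$ to depend on the spins of $\cN_v$ at both times $s-1$ and $s-2$. In that case all these cells count as parents of $z=(v,s)$. We write $\partial z$ for the set made of $z$ and its parents. It has at most $2\Delta+1$ elements, and each cell belongs to at most $2\Delta+1$ such sets. Cells with negative time carry no spin.

From now on, $m_t$ is the empirical measure of the $N$ histories at the end of step $t$. We fix a product law $\mu$, and $\mu_t$ is the law of the history of the chain started from $\mu$, given $\tau>t$.

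\subsection{The mean-field dynamics}
To each stage we attach a map on the laws of histories. The mutation stage appends a configuration drawn from the transition density. For the selection stage of $v$ in step $t$, write $g(\omega)=g_{t,v}(\omega_t(v))$ and set
\begin{equation}
\label{eq:mf}
\Phi_v(m)(f)=m(gf)+\frac1{m(g)}\iint(1-g(\omega))\,g(\omega')\,\E\big[f(\omega'_{\cC}\,\omega_{\cC^c})\big]\,m(d\omega)\,m(d\omega').
\end{equation}
Here $\cC$ is the cluster of $(\omega,\omega')$ at $v$, and $\omega'_\cC\,\omega_{\cC^c}$ equals $\omega'$ on $\cC$ and $\omega$ elsewhere.

\begin{lem}[Recombination performs the conditioning]
\label{lem:exact}
Assume $(A)$. Let $\nu$ be a law on histories at time $t$. Suppose that its density with respect to $\mu\otimes\psi^{\otimes(V\times\{1,\dots,t\})}$ is $\prod_zp_z$ times a product of functions of single cells. Then $\Phi_v(\nu)(f)=\nu(gf)/\nu(g)$. In particular, the maps of the first $t$ steps send $\mu$ to $\mu_t$.
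\end{lem}

\begin{proof}
Draw $\omega,\omega'$ independently from $\nu$, and then the labels. Apart from the single-cell factors, the joint density is a product over the cells $z$ of the terms
$$
\begin{cases}
p_z(\omega)p_z(\omega')-(1-\eps)^2q_z(\omega)q_z(\omega')&\text{if $z$ is wide,}\\
(1-\eps)^2\big(q_z(\omega)q_z(\omega')-\alpha^2\big)&\text{if $z$ is narrow,}\\
(1-\eps)^2\alpha^2&\text{if $z$ is free.}
\end{cases}
$$
Each term is symmetric in $(\omega,\omega')$, and the cells on which it depends are linked together by the label of $z$. These cells are thus all inside or all outside $\cC$. Fix the labels, and hence $\cC$, and exchange $\omega$ and $\omega'$ on $\cC$. This preserves each term, the single-cell factors and the reference measure, which is a product over the cells. So it preserves the joint law.

Since $(v,t)\in\cC$, the exchange swaps $g(\omega)$ and $g(\omega')$. The double integral in \eqref{eq:mf} therefore equals
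$$
\iint(1-g(\omega'))\,g(\omega)f(\omega)\,\nu(d\omega)\,\nu(d\omega')=(1-\nu(g))\,\nu(gf).
$$
This proves the formula. The form of the density is preserved by mutation and by multiplication by $g$, so the last claim follows by induction.
\end{proof}

\subsection{Backward exploration and proof of Theorem \ref{th:cons}}
We first describe the randomness used by one particle in one stage, which we call its \emph{noise}.

In the selection stage of $v$ in step $t$, a uniform variable decides whether the particle is killed. The donor is found by rejection. We draw uniform indices $J_1,J_2,\dots$ in $\{1,\dots,N\}$ and uniform variables $R_1,R_2,\dots$ in $[0,1]$, and take the first $J_r$ with $R_r\leq g(\omega^{J_r})$. Only the first $G$ candidates can matter, where $G=\min\{r:R_r\leq\alpha\}$ is geometric. Finally, each cell has two uniform variables $U_z,U'_z$. The cell is wide if $U_z$ is less than its probability of being wide. If not, it is narrow if $U'_z>\alpha^2/(q_z(\omega)q_z(\omega'))$. All these variables are independent.

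Set $\bar\eps=4\eps$ if $(B)$ is assumed and $\bar\eps=1$ otherwise. Whatever the two histories, a wide cell has $U_z<\bar\eps$, because $1-(1-\eps)^2/(1+\eps)^2\leq4\eps$. Likewise a narrow cell has $U'_z>\alpha^4$. Draw all the links allowed by these two conditions, and let $\hC_v$ be the component of $(v,t)$. It depends only on the noise and contains the true cluster. The true cluster is determined by the noise and by the spins of the two histories on $\hC_v$.

The noise is \emph{defective} if $\hC_v$ contains a cell $z$ of positive time with $U_z<\bar\eps$, and \emph{regular} otherwise. The cells of one site form a \emph{column}, and the \emph{depth} of $(u,s)$ at time $t$ is $t-s+1$. Let $L$ be the least depth of a cell $z$ of column $v$ with $U'_z\leq\alpha^4$, where $U'_z$ is drawn for all times. Then $\p(L>d)=(1-\alpha^4)^d$. For a regular noise, $\hC_v$ lies in the top $L$ cells of column $v$.

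In the mutation stage we use the decompositions
$$
p_{t,v}=(1-\eps)q_{t,v}+\eps\,\tilde p_{t,v},\qquad q_{t,v}=\alpha+(1-\alpha)\tilde q_{t,v},
$$
where $\tilde p$ and $\tilde q$ are transition densities. Each column has a \emph{defect} with probability $\eps$ and, independently, a \emph{regeneration} with probability $\alpha$. The new spin is drawn from $\tilde p$ if there is a defect. Otherwise it is drawn from $\psi$ if there is a regeneration, and from $\tilde q$ if there is none.

\medskip

A \emph{probe} $(v,d)$, with $d\geq1$, asks for the top $d$ cells of column $v$. A \emph{query} is a finite collection of probes, and a \emph{family} is a list $\bB=(B_1,\dots,B_k)$ of queries. A measurable function $F$ of $k$ histories is \emph{adapted} to $\bB$ if it takes values in $[0,1]$ and depends on the $l$-th history only through the cells probed by $B_l$.

We pull a family backwards through the stages. At each stage, each query receives an independent noise. In the selection stage of $v$, the rules are as follows.
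\begin{enumerate}
\item[(S1)] If $\hC_v$ meets no column probed by the query, nothing happens.
\item[(S2)] Suppose that it meets one and the noise is regular. Let $(v,d)$ be a deepest probe of the query in column $v$. The query is unchanged, and $G$ new queries are created, each made of the single probe $(v,d\wedge L)$. These probes are the \emph{regular children} of $(v,d)$.
\item[(S3)] Suppose that it meets one and the noise is defective. Form one probe for each cell of $\hC_v$, with the column and the depth of that cell. Add these probes to the query, and create $G$ new queries made of the same probes. All of them are declared children of one probe of the query whose column meets $\hC_v$.
\end{enumerate}
The new queries stand for the candidate donors. In each case, the noise and the spins probed afterwards determine the spins probed before. For (S2), note that whether the cell of depth $j$ belongs to the cluster depends only on spins of column $v$ of depth at most $j$.

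In the mutation stage, call a query \emph{light} if it is a single probe $(v,1)$ and column $v$ has no defect. All other queries are \emph{heavy}.
\begin{enumerate}
\item[(M1)] A light query remains $(v,1)$. Its regeneration variable is not revealed, so its new spin is drawn from $q$.
\item[(M2)] In a heavy query, a probe $(v,d)$ with $d\geq2$ becomes $(v,d-1)$. A probe $(v,1)$ is deleted if column $v$ has a regeneration, and is kept otherwise. For each probed column $v$ with a defect, the probes $(u,2)$, $u\in\cN_v$, are added.
\end{enumerate}

Consider a sequence of consecutive stages. Let $\zeta$ denote all the revealed noise except the indices $J_r$. Let $\bB^\zeta$ be the resulting family and $K$ its number of queries, including those that have become empty. The law of $\bB^\zeta$ does not depend on the population.

\begin{lem}[Duality]
\label{lem:dual}
Assume $(A)$. Let $\Phi$ be the composition of the mean-field maps of these stages, and let $F$ be adapted to $\bB$. There are functions $F^\zeta$ adapted to $\bB^\zeta$ such that, for every law $m$,
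\begin{equation}
\label{eq:dual}
\Phi(m)^{\otimes k}(F)=\E\big[m^{\otimes K}(F^\zeta)\big].
\end{equation}
If $m$ and $m'$ are the empirical measures before and after these stages, then
\begin{align}
\big|\E[m'^{\otimes k}(F)\mid m]-\Phi(m)^{\otimes k}(F)\big|&\leq\E[K^2]/(2N),\label{eq:coll}\\
\big\|m'^{\otimes k}(F)-\Phi(m)^{\otimes k}(F)\big\|_2^2&\leq3\,\E[K^2]/N.\label{eq:coll2}
\end{align}
\end{lem}

\begin{proof}
Given $\zeta$ and one history for each query of $\bB^\zeta$, run the stages forwards, using the new queries as candidate donors. Let $F^\zeta$ be the mean of $F$ over the remaining draws of new spins. For one stage, \eqref{eq:dual} is the definition of the mean-field map. The general case follows by induction.

Next, $m'^{\otimes k}(F)$ is the mean of $F$ at $k$ particles with independent uniform indices. Explore the actual particle system backwards from these particles. Give each new query the index $J_r$ of the corresponding candidate, and let each query use the noise of the particle with its index. Until an index is repeated, these noises are independent. The exploration then has the same law as the one above, with independent uniform indices attached to its $K$ queries. Evaluating $F^\zeta$ at these indices and averaging gives the right-hand side of \eqref{eq:dual}.

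The two terms in \eqref{eq:coll} thus receive the same contribution from the event that no index is repeated. The complementary event has probability at most $\E[K^2]/(2N)$, and $F$ takes values in $[0,1]$. This proves \eqref{eq:coll}. For \eqref{eq:coll2}, apply \eqref{eq:coll} to $F$ and to $F\otimes F$, and use, conditionally on $m$, the identity
\begin{equation}
\label{eq:sq}
\E(Y-y)^2=(\E Y^2-y^2)-2y(\E Y-y).\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cons}]
Each selection stage replaces a query by at most $1+G$ queries. So, for $k\leq2$, the second moment of $K$ after $t$ steps is bounded in terms of $t$, $|V|$ and $\alpha$. Since the particles start independently,
\begin{equation}
\label{eq:init}
|\E\,m_0^{\otimes j}(F')-\mu^{\otimes j}(F')|\leq j^2/(2N)
\end{equation}
for every $j$ and every $F'$ with values in $[0,1]$. Lemmas \ref{lem:exact} and \ref{lem:dual} then give
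$$
|\E\,m_t^{\otimes k}(F)-\mu_t^{\otimes k}(F)|\leq\E[K^2]/N.
$$
Apply this to $\varphi$ and $\varphi\otimes\varphi$, and use \eqref{eq:sq}.
\end{proof}

\subsection{Size of the exploration}
From now on we assume $(A)$ and $(B)$. The letter $C$ denotes constants depending only on $\alpha$ and $\Delta$, and $\eps$ is taken small in terms of these two parameters. Initial families have no empty query. Set
$$
a=1+\alpha^4/16,\qquad\text{so that}\qquad a(1-\alpha^4)^{1/8}<1\quad\text{and}\quad a\sqrt{1-\alpha}\leq1.
$$
The \emph{weight} of a probe or of a cell of depth $d$ is $a^d$. The weight $W$ of a query, a family or a set of cells is the sum of the weights of its elements.

\begin{lem}[Defective clusters are rare]
\label{lem:perc}
We have $\|W(\hC_v)\|_8\leq C$ and
$$
\eta:=\sup_{t,u}\ \sum_{v\in V}\Big\|(1+G)\,W(\hC_v)\,\un_{\{\text{the noise is defective and }\hC_v\text{ meets column }u\}}\Big\|_4\leq C\eps^{1/8}.
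$$
\end{lem}

\begin{proof}
Two cells of $\hC_v$ are joined by a path with steps of two kinds. A narrow step follows an allowed narrow link. A wide step joins two cells of a set $\partial z$ with $U_z<4\eps$. A shortest such path is self-avoiding and uses each $\partial z$ for at most one wide step. We only count paths with these two properties.

A given path $\gamma$ with $n$ narrow steps and $j$ wide steps is allowed with probability at most $P(\gamma)=(1-\alpha^4)^n(4\eps)^j$. It changes the depth by at most $|\gamma|:=n+2j$. Between two wide steps it runs straight up or straight down. Set $r=a(1-\alpha^4)^{1/8}$ and $H=(1+r)/(1-r)$. The sum of $a^{|\gamma|}P(\gamma)^{1/8}$ over the paths from a given cell with $j$ wide steps is then at most
$$
H^{j+1}\big((2\Delta+1)^2a^2(4\eps)^{1/8}\big)^j.
$$
For small $\eps$, the sum over $j\geq0$ is at most $C$, and the sum over $j\geq1$ is at most $C\eps^{1/8}$. The first of these bounds and Minkowski's inequality give $\|W(\hC_v)\|_8\leq C$.

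Let $\pi(v,u)$ be the probability of the event in the definition of $\eta$. Since $G$ is independent of the links, H\"older's inequality reduces the claim to
$$
\sum_v\pi(v,u)^{1/8}\leq C\eps^{1/8}.
$$
A defective noise has an allowed set $\partial z$ that meets the top $L$ cells of column $v$. Hence $\pi(u,u)\leq4\eps(2\Delta+1)\E L$. For $v\neq u$, the event requires a path with $j\geq1$ from a cell of column $u$ to $(v,t)$. If that cell has depth $d$, then $|\gamma|\geq d-1$. A path determines its endpoint $v$, so
$$
\sum_{v\neq u}\pi(v,u)^{1/8}\leq\sum_{d\geq1}a^{-(d-1)}\,C\eps^{1/8}.\qedhere
$$
\end{proof}

In the exploration through one step, call a probe \emph{plain} if it is an initial probe or a regular child of an initial probe. All other probes are \emph{extra}. Let $Y$ be the total weight of the extra probes, each counted when it is created.

\begin{lem}[Growth of the exploration]
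\label{lem:growth}
For the exploration through one step, possibly started from an intermediate stage,
$$
\|W(\bB^\zeta)\|_4+\|K\|_4\leq CW(\bB),\qquad\|Y\|_4\leq C\eps^{1/8}W(\bB).
$$
For $n$ steps, $\|W(\bB^\zeta)\|_4+\|K\|_4\leq C^nW(\bB)$, and the probability that an extra probe is created in one of them is at most $C^n\eps^{1/8}W(\bB)$.
\end{lem}

\begin{proof}
Consider the $L^4$ norm of the total weight of the descendants of a probe created in the remaining selection stages of the step. Let $D$ be its supremum over all probes, families and stages. Let $D'$ be the same supremum, restricted to probes $(v,d)$ for which the stage of $v$ has already been explored. Both are finite, as there are finitely many stages.

A probe has regular children at one stage at most, and their total weight has $L^4$ norm at most $A:=\|Ga^L\|_4<\infty$. Their own descendants are bounded by $D'$. For the other children, the $L^4$ norms of the weights, summed over the stages, total at most $\eta$. Each probe has weight at least $1$. Applying Minkowski's inequality conditionally on the children, we get
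$$
D'\leq\eta(1+D),\qquad D\leq\eta(1+D)+A(1+D').
$$
When $(1+A)\eta\leq1/2$, this gives $1+D\leq2(1+A)$. The extra descendants of an initial probe then have total weight at most $\eta(1+D)+AD'\leq C\eta$ in $L^4$.

In the mutation stage no weight increases. The added probes contribute at most $\Delta a^2\eps^{1/4}$ in $L^4$ for each probe present. Every new query contains a new probe. This proves the bounds for one step. The bounds for $n$ steps follow by conditioning successively on each step, since $Y\geq1$ whenever an extra probe is created.
\end{proof}

Because of the regular children, the weight may grow exponentially. We now show that it contracts once the light queries are set aside, provided that short isolated probes are discounted. Let $M=2\|1+G\|_2$, let $\ell\geq1$ be an integer, and set
$$
w_*(0)=0,\qquad w_*(d)=a^dM^{-(\ell-d)_+}\quad(d\geq1).
$$
Define $W_*(B)=w_*(d)$ if the query $B$ is a single probe of depth $d$, and $W_*(B)=W(B)$ otherwise. Extend $W_*$ additively to families. Then $M^{-\ell}W\leq W_*\leq W$.

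\begin{lem}[Contraction of the heavy queries]
\label{lem:contr}
There are $\ell$ and $\theta<1$, depending only on $\alpha$, such that the following holds for small $\eps$. After one full step, the family $\bB^\zeta_{\mathrm h}$ of heavy queries satisfies
$$
\|W_*(\bB^\zeta_{\mathrm h})\|_2\leq\theta\,W_*(\bB).
$$
\end{lem}

\begin{proof}
By Minkowski's inequality we may assume that $\bB$ is a single query $B$. We first count only the plain probes, as if no extra probe had been added. A query that reaches the mutation stage as a single probe of depth $d$ then contributes $w_*(d-1)$. This includes the case $d=1$, in which it is light.

Suppose that $B$ is a single probe of depth $d\leq\ell$. Its regular children have depth at most $d$, so the count is at most $(1+G)w_*(d-1)$. Since $w_*(d-1)\leq w_*(d)/M$, its $L^2$ norm is at most $W_*(B)/2$.

In all other cases $W_*(B)=W(B)$, and we count the probes of $B$ with their full weight. A probe of depth $d\geq2$ has its weight divided by $a$. A probe of depth $1$ is not alone in $B$, so it is deleted with probability $\alpha$. Its weight therefore passes from $a$ to at most $a\sqrt{1-\alpha}\leq1$ in $L^2$. The regular children of each probe contribute at most $Gw_*(L)$. The $L^2$ norm of the count is thus at most
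$$
\big(a^{-1}+\|G\|_2\,\|w_*(L)\|_2\big)W_*(B).
$$
By dominated convergence, $\|w_*(L)\|_2\to0$ as $\ell\to\infty$. Fix $\ell$ so that the factor in brackets is less than $1$.

Now restore the extra probes. They add at most $Y$. They may also cause a single probe to lose its discount, or to be heavy rather than light. This adds at most $a^\ell$ for each query that has received an extra probe. The total correction is at most $(1+a^\ell)Y$. By Lemma \ref{lem:growth}, its $L^2$ norm is at most $C\eps^{1/8}W_*(B)$, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
In this subsection the initial population is arbitrary. We measure the error by
$$
e_t=\sup_{k,\bB,F}\frac{\big|\E\,m_t^{\otimes k}(F)-\mu_t^{\otimes k}(F)\big|}{W_*(\bB)^2},
$$
where $\bB$ is a family of $k\geq1$ queries and $F$ is adapted to $\bB$. Note that $e_t\leq M^{2\ell}$. Using $F\otimes F$ and \eqref{eq:sq}, we also have
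\begin{equation}
\label{eq:L2}
\big\|m_t^{\otimes k}(F)-\mu_t^{\otimes k}(F)\big\|_2\leq\sqrt{6e_t}\;W_*(\bB).
\end{equation}
The light queries will involve the two quantities
$$
x_t=\sup_f\|m_t(f)-\mu_t(f)\|_2,\qquad y_t=\sup_f|\E\,m_t(f)-\mu_t(f)|,
$$
where $f$ runs over the functions with values in $[0,1]$ of a single present spin.

\begin{lem}[One-site errors]
\label{lem:one}
For $t\geq n\geq1$,
$$
x_t^2+y_t\leq\big(C(1-\alpha^2)^n+C^n\eps^{1/16}\big)e_{t-n}+C^n/N.
$$
\end{lem}

\begin{proof}
Fix such a function $f$, with site $v$. Write $m=m_{t-n}$ and $\nu=\mu_{t-n}$. Let $\Phi$ be the mean-field map of the last $n$ steps, so that $\Phi(\nu)=\mu_t$ by Lemma \ref{lem:exact}. Let $\Phi^0$ be the same map for the model with $p=q$ and $\eps=0$, and set $\Psi=\Phi-\Phi^0$. Then $m_t(f)-\mu_t(f)=Z_1+Z_2+Z_3$, where
$$
Z_1=m_t(f)-\Phi(m)(f),\qquad Z_2=\Psi(m)(f)-\Psi(\nu)(f),\qquad Z_3=\Phi^0(m)(f)-\Phi^0(\nu)(f).
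$$
Lemmas \ref{lem:dual} and \ref{lem:growth} give $\|Z_1\|_2^2+|\E Z_1|\leq C^n/N$.

For $Z_2$, run the exploration from the single probe $(v,1)$. The model with $\eps=0$ can be driven by the same noise: no cell is ever wide, and a spin with a defect is drawn from $q$. So \eqref{eq:dual} holds for $\Phi$ and $\Phi^0$ with the same family $\bB^\zeta$, and with two functions $F^\zeta$ and $F^{0,\zeta}$ adapted to it. These functions coincide outside the event $\mathcal E$ that an extra probe is created. Writing $\E_\zeta$ for the mean over the exploration, which is independent of $m$, we obtain
$$
Z_2=\E_\zeta\big[(m^{\otimes K}-\nu^{\otimes K})(F^\zeta-F^{0,\zeta})\,\un_{\mathcal E}\big].
$$
The definition of $e_{t-n}$, together with \eqref{eq:L2} and Lemma \ref{lem:growth}, gives
$$
\|Z_2\|_2^2+|\E Z_2|\leq Ce_{t-n}\,\E\big[W(\bB^\zeta)^2\un_{\mathcal E}\big]\leq Ce_{t-n}\|W(\bB^\zeta)\|_4^2\,\p(\mathcal E)^{1/2}\leq C^n\eps^{1/16}e_{t-n}.
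$$

For $Z_3$, note that under $\Phi^0$ the selection stages of the other sites do not touch column $v$. The stage of $v$ always copies the top spin of the donor. So, for any initial law on histories, the law of the present spin at $v$ evolves as that of the one-site chain with transitions $q$ and survival probabilities $g$, conditioned to survive. If $\lambda$ and $\lambda'$ are the laws of this spin under $m$ and $\nu$, then
$$
\Phi^0(m)(f)=\frac{\lambda(h\,Rf)}{\lambda(h)},\qquad\Phi^0(\nu)(f)=\frac{\lambda'(h\,Rf)}{\lambda'(h)}.
$$
Here $h$ is proportional to the probability that the one-site chain survives the $n$ steps. By $(A)$ it can be normalized so that $\alpha^2\leq h\leq1$. The Markov kernel $R$ is the $n$-step transition of this chain conditioned to survive. It is a product of $n$ kernels of the form
$$
\frac{q(\sigma,\sigma')u(\sigma')\psi(d\sigma')}{\int q(\sigma,\cdot)u\,d\psi}\ \geq\ \alpha^2\,\frac{u(\sigma')\psi(d\sigma')}{\psi(u)},
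$$
with $u>0$. Hence the oscillation of $Rf$ is at most $(1-\alpha^2)^n$.

The function $\chi=h\,(Rf-\Phi^0(\nu)(f))$ is deterministic, and satisfies $|\chi|\leq(1-\alpha^2)^n$ and $\lambda'(\chi)=0$. Therefore
$$
Z_3=\frac{(\lambda-\lambda')(\chi)}{\lambda(h)}=\frac{(\lambda-\lambda')(\chi)}{\lambda'(h)}-\frac{(\lambda-\lambda')(\chi)\;(\lambda-\lambda')(h)}{\lambda(h)\lambda'(h)}.
$$
Use the first expression for the $L^2$ norm and the second for the mean. With \eqref{eq:L2}, this gives $\|Z_3\|_2^2+|\E Z_3|\leq C(1-\alpha^2)^ne_{t-n}$.
\end{proof}

The following estimate is stronger than Theorem \ref{th:main}.

\begin{theo}[Stability of the error]
\label{th:stab}
There are $\eps_0,\rho,C>0$, depending only on $\alpha$ and $\Delta$, such that for $\eps\leq\eps_0$, every initial population and every $t\geq0$,
$$
e_t\leq Ce^{-2\rho t}e_0+C/N.
$$
\end{theo}

\begin{proof}
Let $F$ be adapted to $\bB$, and explore step $t+1$. Lemmas \ref{lem:exact}, \ref{lem:dual} and \ref{lem:growth} give
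\begin{equation}
\label{eq:step}
\big|\E\,m_{t+1}^{\otimes k}(F)-\mu_{t+1}^{\otimes k}(F)\big|\leq\E_\zeta\big|\E\,m_t^{\otimes K}(F^\zeta)-\mu_t^{\otimes K}(F^\zeta)\big|+CW_*(\bB)^2/N.
\end{equation}
In particular,
\begin{equation}
\label{eq:crude}
e_{t+1}\leq C(e_t+1/N).
\end{equation}

To do better, fix $\zeta$, and replace $m_t$ by $\mu_t$ in the light queries, one at a time. By (M1), a light query in column $v$ enters $F^\zeta$ only through the density $q_{t+1,v}(\omega_t(v),\sigma)$ of its new spin $\sigma$. Each replacement thus produces a difference
$$
\int_S(m_t-\mu_t)\big(q_{t+1,v}(\cdot,\sigma)\big)\;m_t^{\otimes j}(F_\sigma)\,\psi(d\sigma),
$$
where $F_\sigma$ is a deterministic function adapted to a subfamily of $\bB^\zeta$. Write
$$
m_t^{\otimes j}(F_\sigma)=\mu_t^{\otimes j}(F_\sigma)+(m_t^{\otimes j}-\mu_t^{\otimes j})(F_\sigma).
$$
Since $0\leq\alpha q\leq1$, the Cauchy-Schwarz inequality and \eqref{eq:L2} bound the absolute value of the mean of this difference by
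$$
\alpha^{-1}\big(y_t+x_t\sqrt{6e_t}\,W_*(\bB^\zeta)\big).
$$
There are at most $K$ light queries. After all of them have been integrated against $\mu_t$, we are left with a deterministic function adapted to $\bB^\zeta_{\mathrm h}$. Its error is at most $e_tW_*(\bB^\zeta_{\mathrm h})^2$.

We now average over $\zeta$ in \eqref{eq:step}. Lemmas \ref{lem:growth} and \ref{lem:contr}, and the bound $W_*(\bB)\geq M^{-\ell}$, yield
$$
e_{t+1}\leq\theta^2e_t+C(y_t+x_t\sqrt{e_t})+\frac CN\leq\frac{1+\theta^2}2\,e_t+C(x_t^2+y_t)+\frac CN.
$$
The constants here do not depend on $\eps$. In Lemma \ref{lem:one}, choose first $n$ large and then $\eps_0$ small, so that the resulting coefficient of $e_{t-n}$ is at most $(1-\theta^2)/4$. Then
$$
e_{t+1}\leq\frac{3+\theta^2}4\max(e_t,e_{t-n})+\frac CN\qquad(t\geq n).
$$
By \eqref{eq:crude}, $e_s\leq C(e_0+1/N)$ for $s\leq n$. The claim follows by induction, with $\rho$ defined by $e^{-2\rho(n+1)}=(3+\theta^2)/4$.
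\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By \eqref{eq:init} we have $e_0\leq C/N$, so $e_t\leq C/N$ for all $t$. Take $k$ copies of the query $\{(v,1):v\in I\}$, with total weight at most $ak|I|$. The particles are exchangeable, so $\E\,m_t^{\otimes k}(F)$ differs from $\E F(\xi^1_t,\dots,\xi^k_t)$ by at most $k^2/(2N)$. This proves the bound in total variation.

For the cost, a cluster is grown from $(v,t)$ by drawing only the labels of the cells $z$ such that $\partial z$ meets it. One particle therefore needs at most $C(G+|\hC_v|)$ operations in one selection stage. The mean of this quantity is bounded by Lemma \ref{lem:perc}.
\end{proof}

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{co:unif}]
The first two bounds follow from $e_t\leq C/N$ and \eqref{eq:L2}.

Let $\nu_{s,v}$ be the image of $\mu_{s-1}$ under the mean-field maps of step $s$ that precede the selection stage of $v$. Set $c_{s,v}=\nu_{s,v}(g_{s,v})$. By Lemma \ref{lem:exact}, each selection stage multiplies the law by $g_{s,v}/c_{s,v}$. Hence
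$$
\p_\mu(\tau>t)=\prod_{s\leq t}\prod_vc_{s,v}.
$$
The proof of \eqref{eq:crude} applies to a part of a step. It gives
$$
|\E\,\bar g_{s,v}-c_{s,v}|+\|\bar g_{s,v}-c_{s,v}\|_2^2\leq C/N.
$$
Both $\bar g_{s,v}$ and $c_{s,v}$ lie in $[\alpha,1]$, where the first two derivatives of the logarithm are bounded. So the same estimate holds for their logarithms. It remains to sum over $s$ and $v$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:qsd}]
A Dirac mass $\delta_x$ is a product law. Theorem \ref{th:stab} and \eqref{eq:L2} give, for every initial population,
\begin{equation}
\label{eq:any}
\|m_t(\varphi)-\delta_xT_t\varphi\|_2\leq C|I|\big(N^{-1/2}+e^{-\rho t}\big).
\end{equation}
For any law $\mu$, the measure $\mu T_t$ is a mixture of the measures $\delta_xT_t$. So \eqref{eq:any} also holds with $\mu T_t$ in place of $\delta_xT_t$. Comparing two laws $\mu,\mu'$ through the same particle system and letting $N\to\infty$, we get
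$$
|\mu T_t\varphi-\mu'T_t\varphi|\leq C|I|e^{-\rho t}.
$$
Take $I=V$ and $\mu'=\mu T_s$. This shows that $\mu T_t$ converges in total variation, to a limit that does not depend on $\mu$. The map $T_1$ is continuous, because the chain survives one step with probability at least $\alpha^{|V|}$. The limit is therefore the unique QSD. Taking it as an initial law gives both inequalities.
\end{proof}

\section{Independent sites}
\label{sect:indep}

Let $S=\{0,1\}$ with the uniform law, $p=q\equiv1$, $g(1)=1$ and $g(0)=1/2$. Here $\eps=0$ and $\alpha=1/2$. For every $t\geq1$, the conditioned law is the QSD, under which the spins are independent and equal to $1$ with probability $2/3$.

Consider first any selection rule that copies whole configurations. After a mutation stage, the $N$ configurations are uniform on $\{0,1\}^V$. By Hoeffding's inequality, with probability at least $1-Ne^{-|V|/72}$, none of them has a proportion of ones above $7/12$. Copying cannot change this. So the bias is at least $1/24$ at some site, unless $N\geq e^{|V|/72}/24$. This is the collapse described in \cite{BBL08}.

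With recombination, no cell is wide and the columns evolve independently. Let $Z$ be the proportion of ones at $v$ after mutation, so that $NZ$ is binomial with parameters $N$ and $1/2$. Given $Z$, the mean proportion after selection is $2Z/(1+Z)$. For $\varphi(x)=x_v$, a Taylor expansion gives
$$
\E\,m_t(\varphi)=\frac23-\frac4{27N}+o\Big(\frac1N\Big),\qquad\mathrm{Var}\,m_t(\varphi)\geq\mathrm{Var}\frac{2Z}{1+Z}\sim\frac{16}{81N}.
$$
Thus the orders $N^{-1}$ and $N^{-1/2}$ for local observables in Theorem \ref{th:main} and Corollary \ref{co:unif} are attained.

\section{A spin system in continuous time}
\label{sect:cont}

We return to the setting of \cite{CT16}. Let $\Sigma$ be a finite set. The spins $X_t(v)\in\Sigma$ evolve independently in continuous time, with an irreducible rate matrix $Q$. The system dies at rate
$$
p_0(x)=\sum_{v\in V}\big(\kappa(x_v)+\beta J_v(x)\big),
$$
where $\kappa\geq0$ is arbitrary, $\beta\geq0$, and $J_v$ is a function of the spins in $\cN_v$ with values in $[0,1]$. The oscillation of $p_0$ is in general of order $|V|$, so the criterion of \cite{CT16} fails for large systems.

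For example, take $\Sigma=\{-1,1\}$, flips at rate $1$, and $J_v(x)=(2\Delta)^{-1}\sum_{u\in\cN_v}(1-x_ux_v)$. The QSD is then the ground state, normalized as a probability measure, of an Ising model in a transverse field. The function $\kappa$ provides a longitudinal field.

\begin{coro}[Continuous time]
There are $\beta_0,\rho,C>0$, depending only on $Q$, $\kappa$ and $\Delta$, with the following property. Let $\beta\leq\beta_0$. For every $n\geq1$, running $n+1$ steps of a Fleming-Viot system with recombination produces an empirical measure $\widehat m_n$ on $\Sigma^V$ such that
$$
\|\widehat m_n(\varphi)-\qs(\varphi)\|_2\leq C|I|\big(N^{-1/2}+e^{-\rho n}\big)
$$
for every $\varphi:\Sigma^V\to[0,1]$ depending only on the sites of $I$.
\end{coro}

\begin{proof}
Let $P=\exp(Q-\mathrm{diag}\,\kappa)$, whose entries are positive, and let $r(y)=\sum_{y'}P(y,y')$. Take $S=\Sigma\times[0,1]\times\{0,1\}$ with the uniform law, and write a spin as $(y,u,c)$. At step $s$, each site draws $y_s$ from $P(y_{s-1},\cdot)/r(y_{s-1})$, and $u_s$ uniformly. Through a fixed measurable map, $(y_{s-1},y_s,u_s)$ encodes a path on $[s-1,s]$. We choose this map so that, given its endpoints, the path is a bridge of the one-site chain killed at rate $\kappa$.

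The bit $c_1$ is fair. For $s\geq2$, let $\bar J_{s,v}\in[0,1]$ be the integral of $J_v$ along the encoded paths on $[s-2,s-1]$. It depends only on the spins of $\cN_v$ at times $s-1$ and $s-2$. Draw $c_s=1$ with probability $\frac32e^{-\beta\bar J_{s,v}}-1$, so that $(1+c_s)/2$ has conditional mean $\frac34e^{-\beta\bar J_{s,v}}$. Finally, set
$$
g_{s,v}=r(y)\,\frac{1+c}2\quad\text{for }s<n,\qquad g_{s,v}=\frac{1+c}2\quad\text{for }s\geq n.
$$
Let $q$ be the same transition with a fair bit. For $\beta\leq1/3$, conditions $(A)$ and $(B)$ hold with $\eps=3\beta$ and with $\alpha$ depending only on $Q$ and $\kappa$.

Start from $x\in\Sigma^V$, condition on survival up to step $n+1$, and sum over the bits. The factors $r$ cancel, apart from a constant coming from time $0$. The encoded path on $[0,n]$ then has density proportional to $\exp(-\int_0^np_0(X_s)\,ds)$ with respect to the law of the unkilled process. So the configuration $y_n$ has exactly the law of $X_n$ given survival up to time $n$. There is no discretization error.

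Let $\widehat m_n$ be the empirical law of $y_n$ at the end of step $n+1$. It is read by probes of depth $2$. Theorem \ref{th:stab} and \eqref{eq:L2} therefore give \eqref{eq:any} for $\widehat m_n$, for every $x$. The QSD is a mixture of these conditioned laws, which ends the proof.
\end{proof}

In this example the sites interact only through the death rate. We do not treat continuous-time systems whose jump rates interact.

\end{document}
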